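\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{mtheorem}{Theorem}
\newtheorem{mcorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{klemma}{Key Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\DeclareMathOperator{\lk}{lk}

\title[No lower order asymptotics for finite type invariants]{Finite type invariants of field lines\\ have no lower order asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{volume-preserving fields, asymptotic invariants, helicity, finite type invariants}

\begin{document}

\begin{abstract}
Along a volume-preserving flow, a finite type invariant of degree $n$ has a natural asymptotic value of order $2n$, which for ergodic flows reduces to helicity. Higher helicities have therefore been sought at lower orders. We show that no finite type invariant has a lower order asymptotic value on all smooth fields. Given any rate $\rho(T)\to0$, we construct one smooth ergodic field of zero helicity along which every invariant of degree $n$, of knots or of links, is $o(T^{2n})$ but is almost nowhere $O(\rho(T)T^{2n})$.
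\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth divergence-free vector field on a compact domain $\mathcal S\subset\R^3$, tangent to the boundary. The magnetic field of a perfect conductor and the vorticity of an ideal fluid are carried along by volume-preserving diffeomorphisms. An invariant of $X$ under such diffeomorphisms is thus a conservation law, and a useful one keeps the energy of $X$ from decaying to zero \cite{AK}.

The model is the helicity of Woltjer \cite{Wol} and Moffatt \cite{Mof}. Arnold \cite{Arn} identified it with the mean asymptotic linking number of the orbits, and asked which other knot invariants extend to vector fields in this way \cite[Problem 1990--16]{ArnP}. The natural candidates are the invariants of finite type.

The procedure is as follows. For $x=(x_1,\dots,x_k)\in\mathcal S^k$, let $\mathscr O_T(x_i)$ be the orbit segment of duration $T$ starting at $x_i$. If these are disjoint embedded arcs, join the ends of each by a \emph{short path} so as to obtain a link $\bar{\mathscr O}_T(x)$. In this paper a short path is any polygonal path with at most $R$ edges. The number $R\ge2$ is fixed, and the paths may depend on $x$ and $T$ in any measurable way. For an invariant $v$ of ordered oriented $k$-component links, put
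\[
v(x,T)=v\bigl(\bar{\mathscr O}_T(x)\bigr).
\]
We say that $v$ has an \emph{asymptotic value of order $m$} along $X$ if $T^{-m}v(x,T)$ converges in measure as $T\to\infty$. This covers convergence almost everywhere and in $L^1$. For knots one may instead ask, as in \cite{KV}, that the integrals of these functions against the volume $\mu$ converge.

An invariant has \emph{degree $n$} if it vanishes on all singular links with $n+1$ double points, but not on all those with $n$. For knot invariants of degree $n$, the order $m=2n$ is well understood. Komendarczyk and Voli\'c \cite{KV} showed that the asymptotic value exists for nonvanishing fields. Baader and March\'e \cite{BM} showed that for ergodic fields it is a constant times the $n$th power of helicity. The signature and related concordance invariants reduce to helicity as well \cite{GG,Baa}.

This leaves the orders $m<2n$, and there is good reason to look at them. The Casson invariant $c_2$ has degree $2$, and on the $(p,1)$-cable of a knot $K$ it equals $p^2c_2(K)$. So on a knotted flux tube of zero helicity it grows with order $2$, and the coefficient sees the knot. Arnold and Khesin \cite[p.~176]{AK} hoped for a hierarchy of invariants, each taking over when the previous ones vanish. Komendarczyk and Voli\'c ask whether lower order values exist once the value of order $2n$ is zero. Akhmetiev \cite{Akh,ADS} has proposed an invariant of three field lines of order $12$, and Melikhov \cite{Mel} studies finite type invariants that are homogeneous under cabling with the same program in view.

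Our main result is that no such hierarchy can be built from finite type invariants.

\begin{mtheorem}\label{thm:main}
Let $\rho$ be a positive function with $\rho(T)\to0$ as $T\to\infty$. There is a smooth divergence-free field $X$, supported in a ball, which has zero helicity and is ergodic on $\Omega=\{X\neq0\}$, with the following property. For all $k,n\ge1$, every invariant $v$ of $k$-component links of degree $n$, and every choice of short paths:
\begin{itemize}
\item[$(i)$] $T^{-2n}v(x,T)\to0$ uniformly on a subset of $\Omega^k$ of full measure.
\item[$(ii)$] The functions $v(x,T)/(\rho(T)T^{2n})$ are unbounded in measure as $T\to\infty$, and for almost every $x\in\Omega^k$,
\[
\limsup_{T\to\infty}\frac{|v(x,T)|}{\rho(T)\,T^{2n}}=\infty .
\]
\item[$(iii)$] If $k=1$, then also
\[
\limsup_{T\to\infty}\frac1{\rho(T)\,T^{2n}}\Bigl|\int_\Omega v(x,T)\,d\mu(x)\Bigr|=\infty .
\]
\end{itemize}
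\end{mtheorem}

\begin{mcorollary}\label{cor:main}
Let $v$ have degree $n\ge1$ and let $m<2n$. Then $v$ fails to have an asymptotic value of order $m$, in either of the senses above, along some smooth field. This remains true if we admit only ergodic fields along which the top order values of all nonconstant finite type invariants vanish.
\end{mcorollary}

The field $X$ can be taken $C^\infty$-close to a flux tube of any given knot type. In the $L^1$ sense, failure is also the typical behavior. In the next statement the $i$th orbit segment is closed by two edges through a fixed point $o_i$, where $o_1,o_2,\dots$ are distinct points outside $\mathcal S$. Integrals are taken over those $x$ for which this produces a link whose corners have nonzero angles.

\begin{mtheorem}\label{thm:generic}
Let $\mathcal S$ be a closed ball. In the Fr\'echet space of smooth divergence-free fields supported in $\mathcal S$, there is a residual set of fields for which
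\[
\limsup_{T\to\infty}T^{-m}\int|v(x,T)|\,d\mu^k(x)=\infty
\]
for every $v$ of degree $n\ge1$ and every $m<2n$.
\end{mtheorem}

We turn to the original motivation, lower bounds for the energy $E(X)=\int|X|^2d\mu$. Let $L^{(p)}$ be the link obtained from $L$ by replacing each component with its $(p,1)$-cable. It models long orbits in flux tubes around $L$.

\begin{mtheorem}\label{thm:energy}
Let $v$ have degree $n\ge1$.
\begin{itemize}
\item[$(i)$] Suppose that $v$ has an asymptotic value of order $m$ along every smooth field. Then $\lim_{p\to\infty}p^{-m}v(L^{(p)})$ is a polynomial in the pairwise linking numbers of $L$.
\item[$(ii)$] Let $m<2n$ and $\mathscr N(X)=\limsup_T T^{-m}\int|v(x,T)|\,d\mu^k$. No inequality $E(X)\ge f(\mathscr N(X))$ holds for all $X$ with $f\colon[0,\infty]\to\R$ nondecreasing and somewhere positive.
\end{itemize}
\end{mtheorem}

In particular, a finite type invariant that is homogeneous under cabling, and is not a polynomial in linking numbers, never extends to all fields by Arnold's procedure.

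The field in Theorem \ref{thm:main} is built by cutting and stacking, in the spirit of the smooth constructions of Anosov and Katok \cite{AnK}. At each stage the orbits make rare detours, during which they spiral around Hopf links arranged along a chord diagram. The conclusion is a relative of Krengel's theorem that the ergodic theorem has no rate \cite{Kre}. The estimate in Section \ref{sec:polygons} uses the descending diagrams of Goussarov, Polyak and Viro \cite{GPV}. It is close to arguments of Bar-Natan \cite{BN2} and of \cite{BM}.

Two limits of the result should be stated. Our field has zeros, as does every field tangent to the boundary of a ball. We do not decide whether the same behavior occurs among the nonvanishing fields of \cite{KV}. Also, nothing is claimed about invariants of other origin, such as the asymptotic crossing number \cite{FH} or the trunkenness \cite{DR}. The uniqueness theorems for helicity in \cite{EPT,Kud} are of a different kind, since they assume that the invariant depends differentiably on the field.

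\section{Some properties of pipes and junctions}\label{sec:pipes}

This section describes one step of the construction. Fix a smooth function $B$ which is $0$ on $(-\infty,\frac13]$ and $1$ on $[\frac23,\infty)$, has $B'>0$ in between, and satisfies $B(1-t)=1-B(t)$. A divergence-free field is the same thing as a closed $2$-form $\iota_X\mu$.

\begin{definition}
A \emph{block} is a box with edges parallel to the axes, and affine coordinates $(p,q,z)\in[0,1]^3$ along its edges, on which $\iota_X\mu=\pm\, dB(q)\wedge dH(p,z)$. Here $H$ is one of the following, with $c,c'>0$:
\begin{align*}
&H=cB(p) &&\text{(a \emph{straight block} of flux $c$),}\\
&H=cB(p)B(z) &&\text{(an \emph{elbow} of flux $c$),}\\
&H=cB(p)-c'\textstyle\sum_{i=1}^MB(Mz-i+1) &&\text{(a \emph{junction}).}
\end{align*}
\end{definition}

Orbits in a block lie in the planes $q=\text{const}$ and follow the level curves of $H$. In a straight block they run from the bottom $z=0$ to the top $z=1$. In an elbow they join the faces $z=1$ and $p=1$. A junction is the sum of a straight block of flux $c$, flowing towards increasing $z$, and $M$ stacked straight blocks of flux $c'$, flowing towards increasing $p$. In each case a fixed linear function, namely $z$, $p-z$ or $p+z$, is strictly monotone along the orbits. An orbit crossing a block travels at least a third of the length of its shortest edge.

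Straight blocks and elbows of equal flux, glued exit to entrance, form a smooth field that we call a \emph{pipe}. On a cross-section with affine coordinates $(p,q)$ we use the \emph{flux coordinates} $u=B(p)$ and $w=B(q)$. An elbow can change the width of a pipe, and three elbows in the three coordinate planes turn the cross-section through a right angle. So any framed link can be realized by thin closed pipes whose orbits close after one turn and are parallel in the given framing.

\begin{definition}
A field made of finitely many blocks with disjoint interiors is \emph{simple} if it has a straight block, called its \emph{neck}, with the following properties.
\begin{itemize}
\item[(a)] For each $(u,w)\in(0,1)^2$, the orbit through the neck with these flux coordinates is closed and crosses the neck once. These \emph{regular} orbits fill $\{X\ne0\}$ up to a null set.
\item[(b)] Distinct regular orbits have linking number zero.
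\item[(c)] Near the neck there are no other blocks, apart from the straight continuation of the pipe at its two ends.
\end{itemize}
\end{definition}

A closed pipe with zero framing is an example. Now let $X$ be simple, with a neck of flux $\Phi$. Let $D$ be a chord diagram with $n\ge1$ chords on $k$ ordered, oriented, based circles, and put $M=2k$. In a small neighborhood of the neck we add the following closed pipes of unit flux.

\begin{itemize}
\item For each of the $2n$ chord ends $s$ there are two \emph{rings} $Z_s,Z_s'$. The rings are zero-framed unknots, lying in a ball that misses the blocks of $X$. For each chord $\{s,t\}$, the pair $Z_s,Z_t$ is a positive Hopf link and $Z'_s,Z'_t$ is a negative one. All other linking numbers between rings vanish.
\item There are $M$ \emph{channels} $Y_1,\dots,Y_M$. They cross the neck in the $p$ direction, making it a junction.
\item For $i\le k$, the channel $Y_i$ goes on to cross the rings $Z_s$ with $s$ on the $i$th circle, in the order given by $D$. After this $Y_1$ crosses all the $Z'_s$, taking the two rings of each Hopf link consecutively. Each crossing is a junction in which the ring flows in the $z$ direction.
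\item The channel $Y_M$ crosses no ring, and contains a straight block satisfying (c).
\end{itemize}

The pipes have no other intersections. We arrange that the coordinate $w$, carried from the neck along the channels, equals $B(q)$ in every junction. The total volume of the new blocks can be made as small as we please.

\begin{proposition}\label{prop:step}
The channels can be routed so that, for every $N\ge4M$ prime to $M$ and all positive integers $a_s$, the field
\begin{equation}\label{eq:step}
X'=X+\frac\Phi N\Bigl(\sum_iY_i+\sum_sa_s(Z_s+Z_s')\Bigr)
\end{equation}
is simple, with a neck of flux $\Phi/N$ in $Y_M$. Its regular orbit with flux coordinates $(u',w)$ enters the bottom of the old neck at the $N$ points $(u,w)$ with $-Nu\equiv u'\pmod 1$.
\end{proposition}

\begin{proof}
In the old neck, the orbits of $X'$ follow the level curves of
\[
B(p)-\frac1N\sum_{i=1}^MB(Mz-i+1).
\]
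Consider an orbit entering the bottom at $(u,w)$, with $Nu\notin\Z$. If $u+M/N<1$, it leaves the top at $(u+M/N,w)$. Otherwise it leaves through the side, into $Y_i$ with $i=\lceil N(1-u)\rceil$. Its flux coordinates there are $(u',w)$, where $u'\equiv-Nu\pmod1$.

In the junction with $Z_s$ or $Z_s'$, the orbit follows a level curve of $a_sB(p)-B(z)$. Each turn around the ring raises $a_sB(p)$ by $1$. So the orbit makes $a_s$ turns and then resumes its course in the channel, with unchanged coordinates. It reenters the old neck on the opposite side, and leaves the top at $(u+M/N-1,w)$.

The return map of the old neck is therefore $u\mapsto u+M/N \bmod1$. The orbit closes after $N$ returns, having passed through each channel once. This proves (a) and the last assertion.

For (b), note that the linking number of two distinct regular orbits is constant, by continuity. We compute it at levels $w\neq w'$. The orbits of $X$, of the channels and of the rings at level $w$ fill open annuli, plumbed together in the junctions along a tree. The resulting surfaces for $w$ and $w'$ are disjoint. A regular orbit of $X'$ lies in such a surface. There it is homologous to $N$ times an orbit of $X$, plus one orbit of each channel, plus $a_s$ times an orbit of each of $Z_s$ and $Z_s'$.

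Expand the linking number bilinearly. The terms quadratic in $N$ and the $a_s$ vanish, by (b) for $X$ and because the positive and negative Hopf links cancel. What remains has the form
\[
\kappa_0N+\sum_s\kappa_sa_s+\kappa,
\]
with integer coefficients that depend only on the routing.

If two pipes cross in one junction, the linking number of the first at level $w$ with the second at level $w'$ changes by $\pm1$ when $w$ and $w'$ are exchanged. For disjoint pipes it does not change. Hence $\kappa_0\equiv M\equiv0\pmod2$. Each $\kappa_s$ is even too, since it has one odd contribution from $Z_s$ and one from $Z_s'$. An extra loop of a channel around the old pipe, or around $Z_s$, changes $\kappa_0$, or $\kappa_s$, by $\pm2$ and leaves the other linear coefficients alone. So these coefficients can all be made zero. Finally, a full twist in a channel changes $\kappa$ by $\pm1$.
\end{proof}

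\section{Finite type invariants of polygons}\label{sec:polygons}

We recall some standard facts \cite{BN1}. A link invariant $v$ extends to singular links by the skein relation $v(L_\times)=v(L_+)-v(L_-)$. If $v$ has degree at most $n$, its value on a link with $n$ double points depends only on the chord diagram $D$ of the double points. We denote this value by $W(D)$. The \emph{weight system} $W$ is nonzero exactly when the degree is $n$. It vanishes on any diagram having a chord whose two ends are adjacent on a circle. For fixed $k$ and $n$, the invariants of degree at most $n$ form a finite-dimensional space.

Let $L$ be a polygonal link with a base point on each component, and take a generic projection. Traverse the components in order, starting from their base points. Call a crossing \emph{ascending} if it is first met as an undercrossing. For a set $S$ of crossings, let $\varepsilon(S)$ be the product of their signs and $D_S$ their chord diagram.

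\begin{proposition}\label{prop:leading}
Let $v$ have degree at most $n$, where $n\ge1$. If $L$ has $e$ edges, then
\[
v(L)=\sum_S\varepsilon(S)W(D_S)+O(e^{2n-1}).
\]
The sum is over all sets of $n$ ascending crossings, and the constant depends only on $v$ and $n$.
\end{proposition}

\begin{proof}
Applying the skein relation at every ascending crossing gives
\[
v(L)=\sum_S\varepsilon(S)\,v(L_S).
\]
Here $S$ runs over all sets of ascending crossings, and $L_S$ is singular at $S$ and has the other ascending crossings switched. The terms with $|S|>n$ vanish, and those with $|S|=n$ form the main term. There are at most $e^{2j}$ sets with $|S|=j<n$. It thus suffices to show that $v(L_S)=O(e^{n-j})$.

Remove from the plane small discs around the $j$ double points and the $k$ base points. The rest of the diagram consists of $r=2j+k$ arcs, and has no ascending crossings. We may lift these arcs so that the height decreases strictly along each, and each lies below its predecessor. Above the discs they are joined by standard tangles, made of a bounded number of nearly vertical strands.

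A homotopy of one projected arc in the complement of the discs, with its ends fixed, lifts to an isotopy with the same height function. So $L_S$ is determined by the homotopy classes of the arcs, together with data that range over a finite set. Join the discs to infinity by disjoint parallel rays. The homotopy classes then become words $g_1,\dots,g_r$ in a free group $F$ of rank $j+k$. Each ray meets the projection at most $e$ times, so the total length of the words is $O(e)$. Hence $v(L_S)=f(g_1,\dots,g_r)$, where $f$ is one of finitely many functions on $F^r$.

Inserting a generator into one of the words pulls an arc across the strands above one disc. This is a bounded number of crossing changes. An alternating sum of values of $f$ over $n-j+1$ such insertions is therefore a sum of values of $v$ on links with $n+1$ double points, and vanishes. In other words, $f$ kills the $(n-j+1)$st power of the augmentation ideal of $\Z[F^r]$. Modulo this power, a word of length $O(e)$ is a combination of finitely many monomials in the elements $g-1$, for $g$ a generator, with coefficients $O(e^{n-j})$.
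\end{proof}

Suppose next that $L$ is cut into consecutive arcs, with the base points among the cut points. Write $\alpha<\beta$ if the arc $\alpha$ is traversed before $\beta$. Let $U(\alpha,\beta)$ be the signed number of crossings at which $\alpha$ passes under $\beta$. A \emph{matching} $\mathfrak m$ is a set of $n$ pairs $\alpha<\beta$ involving $2n$ distinct arcs. It determines a chord diagram $D_{\mathfrak m}$.

\begin{proposition}\label{prop:arcs}
Suppose that there are at most $I$ arcs, each with at most $C$ edges. Let $\ell(\alpha,\beta)$ be numbers with $|\ell|\le C$ such that $U(\alpha,\beta)=\ell(\alpha,\beta)$ for all but $Z$ pairs. Then
\[
v(L)=\sum_{\mathfrak m}W(D_{\mathfrak m})\prod_{(\alpha,\beta)\in\mathfrak m}\ell(\alpha,\beta)+O\bigl(I^{2n-2}(I+Z)\bigr),
\]
with a constant depending only on $v$, $n$ and $C$.
\end{proposition}

\begin{proof}
Two arcs cross at most $C^2$ times. So only $O(I^{2n-1})$ of the sets $S$ in Proposition \ref{prop:leading} have two chord ends on the same arc. For the others, $D_S$ depends only on the matching underlying $S$. Their contribution is $\sum_{\mathfrak m}W(D_{\mathfrak m})\prod U(\alpha,\beta)$. At most $ZI^{2n-2}$ matchings contain a pair with $U\neq\ell$.
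\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:generic}}

A \emph{pattern} is a triple $(k,D,b)$. Here $D$ is a chord diagram as in Section \ref{sec:pipes}, and $b$ assigns a positive integer $b_s$ to each chord end. Fix a sequence of patterns in which every pattern occurs infinitely often.

Let $X_0$ be a closed pipe of unit flux, with zero framing and any knot type. Choose a neck in it, and a second straight block which we call the \emph{reference block}. Let $\tau>0$ be a lower bound for the time needed to cross the reference block.

At stage $j\ge1$ we apply Proposition \ref{prop:step} to $X_{j-1}$ and the $j$th pattern $(k,D,b)$, and call the result $X_j$. We take
\[
N=N_j=\Lambda_jA_j,\qquad a_s=A_jb_s,\qquad \Lambda_j\equiv A_j\equiv1\pmod{2k},
\]
with $\Lambda_j$ and $A_j$ large. The new blocks are said to be \emph{of stage $j$}. We give them total volume less than $2^{-j}$, and keep them inside a fixed ball. In the new neck we exchange the names of the two flux coordinates before going on. The flux of this neck is $\Phi_j=(N_1\cdots N_j)^{-1}$. Put $\Phi_0=T_0=1$ and
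\begin{equation}\label{eq:Tj}
T_j=\frac{\tau}{8k\Phi_j}.
\end{equation}
We will take $A_j$ large enough that $T_j>T_{j-1}+1$.

Let $d_j$ be a third of the shortest edge of a block of stage $j$. By \eqref{eq:step}, $X_j-X_{j-1}$ is $O(1/\Lambda_j)$ in every $C^r$ norm, uniformly in $A_j$. So for large $\Lambda_j$ we have
\begin{equation}\label{eq:small}
\|X_j-X_{j-1}\|_{C^j}\le2^{-j}\min\bigl(1,\ d_1/T_0,\ \dots,\ d_j/T_{j-1}\bigr).
\end{equation}
Then $X=\lim X_j$ is smooth and divergence-free, and by increasing the $\Lambda_j$ we can make it as close to $X_0$ as we wish. It is made of countably many blocks. On the blocks of stages at most $j$ it agrees with $X_j$, except in the neck of $X_j$, where it agrees with $X_{j+1}$. On the blocks of stage $i$ we have $|X|\le d_i/T_{i-1}$. Hence
\begin{equation}\label{eq:slow}
\text{crossing a block of stage greater than $j$ takes time at least $T_j$.}
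\end{equation}

\begin{lemma}\label{lem:ergodic}
The field $X$ has zero helicity and is ergodic on $\Omega$.
\end{lemma}

\begin{proof}
Each $X_j$ has zero helicity, because its regular orbits are closed and have linking number zero. Helicity is continuous in the $C^0$ norm.

Let $\Sigma$ be a cross-section of the reference block, identified with $\R^2/\Z^2$ by flux coordinates. By Proposition \ref{prop:step} and induction, a regular orbit of $X_j$ meets $\Sigma$ in a coset of
\[
\tfrac1{N_1N_3\cdots}\Z\times\tfrac1{N_2N_4\cdots}\Z ,
\]
where the products run over indices at most $j$. Apart from its one passage through the neck of $X_j$, this orbit is a segment of an orbit of $X$. Almost every point of $\Omega$ lies on such a segment for large $j$. An invariant set is thus determined, up to a null set, by its trace on $\Sigma$. This trace is invariant under a dense group of translations, so it is null or conull.
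\end{proof}

In particular almost no orbit in $\Omega$ is closed, and $v(x,T)$ is defined for almost every $x\in\Omega^k$. We discard the null set of orbits that run, for some $j$, along a nonregular orbit of $X_j$.

\subsection{Key Lemma}

Fix a stage $j$. Let $J$ be the neck of $X_{j-1}$, and let $\mathcal U_j$ be the union of the blocks of stages at least $j$. A \emph{visit} is a maximal time interval that an orbit spends in $\mathcal U_j$. It begins and ends at the sides of $J$, in one and the same channel.

After a visit, the orbit leaves the top of $J$ with $u<M/N$. Each further passage through $J$ adds $M/N$ to $u$, and a new visit requires $u>1-M/N$. In between, the orbit therefore follows at least $N/M-2\ge N/2M$ regular orbits of $X_{j-1}$ from the top of $J$ to its bottom. Each of these crosses the reference block $1/\Phi_{j-1}$ times. By \eqref{eq:Tj},
\begin{equation}\label{eq:gap}
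\text{two visits are separated by a time of at least $2T_j$.}
\end{equation}

A \emph{main lap} is an orbit arc that crosses $J$ from bottom to top and continues until it is back at the bottom. A \emph{ring lap} is defined in the same way for a ring of stage $j$ and its junction. For two ring laps $\alpha,\beta$, let $\ell(\alpha,\beta)\in\{0,\pm1\}$ be the linking number of their rings, which is $0$ if the rings coincide. For $v$ of degree at most $n$, put
\[
S_j(x,T)=\sum_{\mathfrak m}W(D_{\mathfrak m})\prod_{(\alpha,\beta)\in\mathfrak m}\ell(\alpha,\beta),
\]
where $\mathfrak m$ runs over the matchings of the ring laps contained in $\bar{\mathscr O}_T(x)$. The number of components of $v$ need not be that of the $j$th pattern.

\begin{klemma}
For $T\ge T_j$ and almost every $x$,
\[
v(x,T)=S_j(x,T)+O\big(T^{2n}/N_j\big),\qquad S_j(x,T)=O\big((T/\Lambda_j)^{2n}\big).
\]
The constants depend on $v$, $n$, $R$, the earlier stages, and the pattern and pipes of stage $j$. They do not depend on $\Lambda_j$, $A_j$ or the later stages.
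\end{klemma}

\begin{proof}
All constants in the proof are of the kind just described. Write $N=N_j$, and note that $T_j$ is a constant times $N$. A \emph{piece} is a maximal subarc of an orbit segment within one block. Every lap consists of $O(1)$ pieces.

Each main lap crosses the reference block, so there are $O(T)$ main laps. By \eqref{eq:gap} there are $O(T/N)$ visits. Each visit contains $O(A_j)$ ring laps, so there are $O(T/\Lambda_j)$ ring laps in all. This gives the bound on $S_j$.

Call the remaining pieces, and the short paths, \emph{exceptional}. In blocks of stages at most $j$ there are $O(1)$ exceptional pieces for each visit and for each end of a segment. In blocks of later stages there are at most $T/T_j+2$ pieces in each segment, by \eqref{eq:slow}. So $O(T/N)$ arcs are exceptional. Likewise, the laps form $O(T/N)$ \emph{runs} of consecutive laps around the same ring, or of consecutive main laps.

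By Lemma \ref{lem:short} below, we may replace each piece by a polygonal arc with $O(1)$ edges. We apply Proposition \ref{prop:arcs} to the laps and the exceptional arcs, so that $I=O(T)$. We set $\ell(\alpha,\beta)=0$ unless both arcs are ring laps. It remains to show that $Z=O(T^2/N)$. Since $N=O(T)$, the error term is then $O(T^{2n}/N)$, as claimed.

Pairs that involve an exceptional arc number $O(T^2/N)$. The two ends of a lap $\alpha$ lie in the bottom face of a junction, at the same level $w$. Join them by a straight segment $\sigma_\alpha$, and put $\hat\alpha=\alpha\cup\sigma_\alpha$. Before straightening, $\hat\alpha$ lies in the annulus swept out by the closed orbits through $\sigma_\alpha$, of $X_{j-1}$ or of the ring. It is homologous there to one such orbit.

Call a pair of laps \emph{good} if, in the projection, $\sigma_\alpha$ misses $\hat\beta$ and $\sigma_\beta$ misses $\hat\alpha$. For a good pair the two annuli are disjoint. The straightening takes place in the interiors of the blocks, so it does not change the linking number of $\hat\alpha$ and $\hat\beta$. Therefore
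\[
U(\alpha,\beta)=\lk(\hat\alpha,\hat\beta)=\ell(\alpha,\beta).
\]
For main laps the second equality holds because $X_{j-1}$ is simple and the rings lie in a ball disjoint from its blocks.

The segments $\sigma_\alpha$ of one run are consecutive subsegments of a single line. In a generic projection, an edge of $\hat\beta$ not on this line meets at most two of them. If $\sigma_\beta$ lies on this line, it has the same length as they do in the coordinate $u$, and meets at most three. So each lap fails to be good with only $O(1)$ laps of each run. This leaves $O(T^2/N)$ pairs that are not good.
\end{proof}

\subsection{Short paths}

The following lemma is the reason for building $X$ from blocks. It makes the choice of short paths irrelevant.

\begin{lemma}\label{lem:short}
After a small move of the short paths, $\bar{\mathscr O}_T(x)$ is isotopic to a polygon by an isotopy that fixes the short paths and the ends of all pieces, and keeps each piece inside its block. Each piece becomes an arc whose number of edges is bounded in terms of $R$ and the number $k$ of components.
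\end{lemma}

\begin{proof}
The pieces lie in finitely many planes. After subdividing and slightly moving the short paths, each has at most $R+1$ edges, all transverse to these planes.

Fix a block and one of its planes $q=\text{const}$. Mark the at most $k(R+1)$ points where the short paths meet this rectangle. They include any ends of orbit segments that lie in it. A fixed linear function is strictly monotone along the pieces. Cut the rectangle along the level lines of this function through the marked points.

This gives boundedly many convex polygons, and each piece meets each polygon in at most one arc. Replace these arcs by their chords. Disjoint arcs in a convex polygon have disjoint chords, and are isotopic to them relative to their ends. The rest of the link does not meet the interiors of the polygons.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main}, Corollary \ref{cor:main}, and Theorem \ref{thm:generic}}

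\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}]
Let the $j$th pattern be $(k,D,b)$, with $n$ chords. For $i\le k$, let $E_{j,i}$ be the set of points whose orbit segment of duration $T_j$ contains a complete visit to the channel $Y_i$. Put $E_j=E_{j,1}\times\dots\times E_{j,k}$.

The flux into $Y_i$ is $\Phi_j$, and by \eqref{eq:gap} no segment of duration $T_j$ meets two visits. So the points whose segment enters $Y_i$ have measure $\Phi_jT_j=\tau/8k$. If the visit is left incomplete, the segment ends in $\mathcal U_j$, which has volume at most $2^{1-j}$. Hence
\begin{equation}\label{eq:measure}
\mu(E_{j,i})=\tau/8k+O(2^{-j}).
\end{equation}

Let $v$ be an invariant of $k$-component links of degree at most $n$. For $x\in E_j$, the laps around $Z_s$ form one run of length $A_jb_s+O(1)$, and so do those around $Z_s'$. The runs occur in the order prescribed in Section \ref{sec:pipes}. Counting the ways to place $2n$ chord ends in these runs, we obtain
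\begin{equation}\label{eq:P}
S_j(x,T_j)=A_j^{2n}P_{v,D}(b)+O(A_j^{2n-1}),\qquad x\in E_j .
\end{equation}
Here $P_{v,D}$ is a homogeneous polynomial of degree $2n$, which depends linearly on $W$.

We claim that the coefficient of $\prod_sb_s$ in $P_{v,D}$ is $W(D)$. A matching that contributes to it uses, for each chord $\{s,t\}$ of $D$, exactly one pair of laps. This pair comes either from $Z_s,Z_t$ or from $Z_s',Z_t'$. In the second case its two ends are adjacent, so $W(D_{\mathfrak m})=0$. If the first case holds for all chords, then $D_{\mathfrak m}=D$ and all the factors $\ell$ equal $1$. This proves the claim. Consequently:
\begin{equation}\label{eq:nonzero}
\text{if $v$ has degree $n$, then $P_{v,D}(b)\neq0$ for some pattern $(k,D,b)$.}
\end{equation}

We can now fix the parameters. For all $k$ and $n$, choose a basis of the invariants of $k$-component links of degree at most $n$. List all these basis elements, each with its own $n$, as $v_1,v_2,\dots$. At stage $j$, after routing the pipes, we use the Key Lemma to choose $\Lambda_j$ so large that \eqref{eq:small} holds and
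\begin{equation}\label{eq:upper}
|v(x,T)|\le T^{2n}/j\qquad\text{for } T\ge T_j,\quad R\le j,\quad v\in\{v_1,\dots,v_j\}.
\end{equation}

Once $\Lambda_j$ is fixed, the ratio $T_j/A_j$ does not depend on $A_j$. At $T=T_j$, the error terms in the Key Lemma and in \eqref{eq:P} are then $O(A_j^{2n-1})$. We choose $A_j$ so large that both errors are at most $A_j^{2n}/j$, for $R\le j$ and for those of $v_1,\dots,v_j$ that have the same $k$ and $n$ as the $j$th pattern. We also require
\begin{equation}\label{eq:rate}
\rho(T_j)T_j^{2n}\le A_j^{2n}/j .
\end{equation}
These estimates do not depend on the later stages, so the choices can be made inductively. Lemma \ref{lem:ergodic} applies to the resulting field, and $(i)$ follows from \eqref{eq:upper} by linearity.

For $(ii)$, let $v$ have degree $n$ and choose a pattern as in \eqref{eq:nonzero}. Let $j$ run through the stages that use this pattern. By linearity,
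\[
A_j^{-2n}\,v(x,T_j)\longrightarrow P_{v,D}(b)\ne0\qquad\text{uniformly for }x\in E_j .
\]
By \eqref{eq:rate}, $|v(x,T_j)|/(\rho(T_j)T_j^{2n})$ tends to infinity uniformly on $E_j$. By \eqref{eq:measure}, the measures of the $E_j$ stay away from zero. This gives unboundedness in measure, and shows that $E=\limsup_jE_j$ has positive measure.

Flow one coordinate for a fixed time $t$. Membership in $E_{j,i}$ changes only if a visit begins or ends within time $|t|$ of an end of the segment. This happens on a set of measure $O(|t|\Phi_j)$, which is summable in $j$. By the Borel--Cantelli lemma, $E$ is invariant, up to null sets, under the flow in each coordinate separately. Ergodicity now shows that $E$ has full measure.

For $(iii)$, let $k=1$ and keep the same stages. Suppose that $x\notin E_j$, and that neither end of $\mathscr O_{T_j}(x)$ lies in $\mathcal U_j$. Then the segment has no ring laps, so $S_j=0$. The points with an end in $\mathcal U_j$ have measure $O(2^{-j})$. Their segments meet at most one visit, so they have at most $2A_j\sum_sb_s$ ring laps. For them $|S_j|\le CA_j^{2n}$, where $C$ depends only on $v$ and the pattern. Together with \eqref{eq:measure}, this gives
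\[
A_j^{-2n}\int_\Omega v(x,T_j)\,d\mu(x)\longrightarrow\frac\tau8\,P_{v,D}(b)\neq0,
\]
and $(iii)$ follows from \eqref{eq:rate}.

The corollary is the case $\rho(T)=1/\log(2+T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Take $\rho(T)=1/\log(2+T)$, and let $X^*$ be the corresponding field from Theorem \ref{thm:main}. Let $\mathcal C$ be a compact set of invariants of $k$-component links of degree $n$, and let $l\ge1$ be an integer. Let $\mathcal G(\mathcal C,l)$ be the set of fields such that for each $v\in\mathcal C$ there is $T>l$ with
\[
\int|v(x,T)|\,d\mu^k>l\,\rho(T)T^{2n}.
\]
Where $\bar{\mathscr O}_T(x)$ is a link with nonzero angles, its type is locally constant in $x$ and in the field. By Fatou's lemma, the integral is lower semicontinuous in $v$ and the field. So $\mathcal G(\mathcal C,l)$ is open.

It is also dense. Any field in our space can be approximated by a slightly shrunken copy of itself, which vanishes near $\partial\mathcal S$. In the gap, place a translated and rescaled copy of $X^*$, multiplied by a small constant. This changes lengths and times in $X^*$ only by constant factors.

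For almost every tuple of orbit segments of the copy, almost every translation makes their closure through the points $o_i$ a link with nonzero angles. By Fubini's theorem, we can choose the translation so that this holds for almost all tuples at each of the rescaled times $T_j$. The proof of Theorem \ref{thm:main}$(ii)$ then puts the new field in every $\mathcal G(\mathcal C,l)$.

The invariants of degree $n$ form a countable union of compact sets, so Baire's theorem completes the proof.
\end{proof}

\section{Cabling, energy, and proof of Theorem \ref{thm:energy}}

The estimate of Section \ref{sec:polygons} also shows what the order $2n$ sees on flux tubes. Together with Corollary \ref{cor:main}, this accounts for every order.

\begin{proof}[Proof of Theorem \ref{thm:energy}]
For $(i)$, Corollary \ref{cor:main} gives $m\ge2n$. Represent $L$ by a polygon, and take $p$ parallel copies of each component in the zero framing. Reconnect them in a small box into a spiral, closed by one returning arc. This represents $L^{(p)}$ by $O(p)$ arcs, each with a bounded number of edges.

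For all but $O(p)$ pairs of arcs, $U(\alpha,\beta)$ is the linking number of the corresponding components of $L$, or $0$ if the components coincide. Proposition \ref{prop:arcs} gives
\[
v(L^{(p)})=p^{2n}Q(L)+O(p^{2n-1}),
\]
where $Q$ is a polynomial in the pairwise linking numbers, determined by $W$. The limit in $(i)$ is $Q(L)$ if $m=2n$, and $0$ if $m>2n$.

For $(ii)$, take $X$ from Theorem \ref{thm:main} with $\rho(T)=1/\log(2+T)$. For $c>0$, the field $cX$ has the same orbits with time rescaled, so $\mathscr N(cX)=\infty$. Its energy $c^2E(X)$ tends to $0$ with $c$. An inequality as in $(ii)$ would therefore force $f(\infty)\le0$.
\end{proof}

\end{document}
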